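# Optimal Quantum Estimation of the Total Variation Distance and the Sorted Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, the quantum query complexity of two estimation problems for distributions on $n$ points. Estimating the total variation distance within $\varepsilon$ takes $\Theta(\sqrt n/\varepsilon)$ queries, whether one distribution or both are unknown. Learning a distribution up to relabeling, within $\varepsilon$ in $\ell_1$, takes $\Theta(\min\{\sqrt n/\varepsilon^{3/2},\,n/\varepsilon\})$ queries. Both results hold for all $n\ge2$ and all $\varepsilon$ below a universal constant, for string oracles and for state-preparation oracles. The upper bounds come from a procedure that samples a smooth additive functional in Gaussian noise at a cost independent of all dimensions. The lower bounds use priors whose characteristic functions agree near the origin.

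## I. Introduction

### A. Problem formulation

Let $P=(p_1,\dots,p_n)$ and $Q=(q_1,\dots,q_n)$ be probability vectors. Write
$$\mathsf{TV}(P,Q)=\tfrac12\|P-Q\|_1,$$
and let $P^\downarrow$ be the decreasing rearrangement of $P$. A quantum algorithm can be given access to $P$ in two standard ways.

1. *String oracle* [1]. The vector $P$ lists the symbol frequencies of a string $\omega\in[n]^L$. A query applies $|j,y\rangle\mapsto|j,y\pm\omega_j \bmod n\rangle$.
2. *Purified oracle* [2], [3]. A unitary $U$ on a finite-dimensional space $\mathcal X=\mathbb C^n\otimes\mathcal G$ satisfies $U|0\rangle=\sum_i\sqrt{p_i}\,|i\rangle|g_i\rangle$, with unknown unit vectors $g_i$. A query applies $U$ or $U^\dagger$.

Queries may be controlled. One string query implements one purified query.

In either model, let $\mathsf T_{\rm tv}(n,\varepsilon)$ be the least number of queries that suffices to estimate $\mathsf{TV}(P,Q)$ within $\varepsilon$ with probability $2/3$. Let $\mathsf T_{\rm sort}(n,\varepsilon)$ be the corresponding number for producing a distribution $\hat P$ with $\|\hat P^\downarrow-P^\downarrow\|_1\le\varepsilon$. Both are worst-case quantities, also over $L$ and $\mathcal G$. We count queries only and make no claim about gate complexity.

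Classically, the distance requires $\Theta(n/(\varepsilon^2\ln n))$ samples when $1/\varepsilon$ is at most polynomial in $n$ [4], [5]. The quantum problem was introduced by Bravyi, Harrow and Hassidim [1], who gave an algorithm with $\sqrt n\cdot\mathrm{poly}(1/\varepsilon)$ queries. Montanaro [6] improved this to $\tilde O(\sqrt n/\varepsilon^{5/2})$, where we quote the exponent from [2]. Bun, Kothari and Thaler [7] proved a lower bound of $\tilde\Omega(\sqrt n)$ for constant $\varepsilon$. For purified oracles, Chen, Wang and Zhang [8] raised it to $\Omega\big(\sqrt n/(\varepsilon\sqrt{\ln(n/\varepsilon)})\big)$.

Several neighboring problems are better understood. Deciding between $P=Q$ and $\mathsf{TV}(P,Q)\ge\varepsilon$ can be done with $O(\sqrt n/\varepsilon)$ queries [2], [9], but such a test does not estimate the distance. Multilevel methods estimate the Shannon entropy with $\tilde O(\sqrt n/\varepsilon)$ queries (see [10]). Patel [11] obtained $\tilde\Theta(r/\varepsilon)$ for the trace distance of quantum states of rank $r$, which for distributions gives $\tilde O(n/\varepsilon)$. Kayal, Magniez, Sen and Szabó [12] turned classical moment matching into lower bounds for string oracles.

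The sorted distribution determines every symmetric property of $P$. When $\varepsilon$ is not too small, its classical sample complexity is again $\Theta(n/(\varepsilon^2\ln n))$ [13], [14]. Learning $P$ with its labels takes $\tilde\Theta(n/\varepsilon)$ quantum queries [15]. We know of no earlier quantum bound specific to the sorted problem.

### B. Results and methods

Throughout, $\varepsilon_0>0$ is a small universal constant. For $n\ge2$ and $0<\varepsilon\le\varepsilon_0$, we prove the following in both oracle models.

1. The distance has complexity
$$\mathsf T_{\rm tv}(n,\varepsilon)\asymp\frac{\sqrt n}{\varepsilon}.$$
The upper bound covers every additive Lipschitz functional. The lower bound holds even if $Q$ is known to be uniform.

2. The sorted distribution has complexity
$$\mathsf T_{\rm sort}(n,\varepsilon)\asymp\min\Big\{\frac{\sqrt n}{\varepsilon^{3/2}},\ \frac n\varepsilon\Big\}.$$

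For the upper bounds, we replace the functional by a smooth approximation and estimate the approximation essentially without bias. We use the adversary bound for state-generating oracles. Belovs [3] solved it for *linear* functionals by an identity that cancels the unknown vectors $g_i$.

For a nonlinear functional, the coefficients in that identity become divided differences. These depend on two inputs at once, whereas each adversary vector may depend on only one. We remove this obstacle by attaching a weak random phase to each symbol and applying Gaussian integration by parts. Many coordinates are then read from one phase, as in Jordan's gradient algorithm [16].

For the lower bounds, we use product priors that are concentrated near a reference distribution and only approximately normalized, as in [5], [17]. We place them on amplitudes and match their characteristic functions on an interval. Output probabilities are entire functions of exponential type in the amplitudes, and this type plays the role of the degree in the polynomial method [18]. The resulting indistinguishability is exact, so no logarithm is lost.

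Section II treats the distance and Section III the sorted distribution. Section IV compares the results with other approaches. Auxiliary lemmas are stated in Appendix A, and all proofs are in Appendices B–D.

*Notation.* The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide universal constants. Unmarked norms are Hilbert or operator norms. Inner products are conjugate-linear in the first argument, and $\mathrm i=\sqrt{-1}$. A function $f:\mathbb R\to\mathbb R^d$ is *$h$-smooth* if $\|f'\|\le1$, $\|f''\|\le h^{-1}$, and $f''$ is $h^{-2}$-Lipschitz.

## II. Estimation of the Total Variation Distance

### A. Smooth additive functionals

Fix known Hermitian operators $H_1,\dots,H_n$ on the oracle space $\mathcal X$, with $\|H_i\|\le1$ and $H_iH_j=0$ for $i\ne j$. For $\psi=U|0\rangle$, put
$$s_i=\langle\psi,H_i\psi\rangle .$$
The choice $H_i=|i\rangle\langle i|\otimes I$ gives $s_i=p_i$.

Given two oracles, one query to each prepares $\psi=(|0\rangle\psi_P+|1\rangle\psi_Q)/\sqrt2$. The choice $H_i=\mathrm{diag}(1,-1)\otimes|i\rangle\langle i|\otimes I$ then gives $s_i=(p_i-q_i)/2$, so that $\mathsf{TV}(P,Q)=\sum_i|s_i|$.

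**Theorem 1.** *Let $h,\sigma>0$ and $\eta\in(0,1)$. Let $f_1,\dots,f_n:\mathbb R\to\mathbb R^d$ be $h$-smooth, and put $\Phi=\sum_if_i(s_i)$. There is an algorithm with*
$$O\Big(1+\frac1{\eta^2}\Big(\frac1\sigma+\frac1{\sqrt{\sigma h}}\Big)\Big)$$
*queries whose output law is within total variation $\eta$ of $\mathcal N(\Phi,\sigma^2I_d)$ for every $U$.*

The cost depends on neither $n$ nor $d$. The proof rests on two lemmas. The first is a form of the adversary upper bound [3], [19], and we include its short proof for completeness.

**Lemma 1.** *Let $(U_x)$ be a finite family of unitaries on $\mathcal X$, let $\psi_x=U_x|0\rangle$, and let $(\zeta_x)$ be unit vectors in a Hilbert space. Suppose that, for some Hilbert space $\mathcal W$, vectors $u_x\in\mathcal W$ and $v_x\in\mathcal X\otimes\mathcal W$ satisfy $\|u_x\|^2+\|v_x\|^2\le C$ and*
$$1-\langle\zeta_x,\zeta_y\rangle=\langle v_x,(\psi_x-\psi_y)\otimes u_y\rangle+\langle(\psi_y-\psi_x)\otimes u_x,v_y\rangle\tag{1}$$
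*for all $x,y$. Then $2\lceil4C/\eta^2\rceil$ queries to $U_x$ prepare $\zeta_x$, tensored with a fixed state, with norm error at most $\eta$.*

The second lemma treats one symbol. Define the $1$-smooth function
$$\rho(t)=|t|-1+e^{-|t|}.$$

**Lemma 2.** *Let $F:\mathbb R\to\mathbb R^d$ be $1$-smooth. For $z\in\mathbb R^d$, define $D$ and the continuous function $\kappa$ by*
$$D(s,t)=\tfrac12\rho(t-s)-\mathrm i\langle z,F(t)-F(s)\rangle=(s-t)\,\kappa(s,t).$$
*There are vectors $\theta(s),\alpha(s)$ in a fixed Hilbert space $\mathcal K$, depending continuously on $(\tau,z)\in(0,\infty)\times\mathbb R^d$, such that*
$$\langle\theta(s),\theta(t)\rangle=e^{-\tau D(s,t)},\qquad\langle\alpha(s),\theta(t)\rangle=\kappa(s,t)\,e^{-\tau D(s,t)}.\tag{2}$$
*Moreover, if $z\sim\mathcal N(0,I_d/4)$, then $\mathbb E_z\|\alpha(s)\|^2\le\frac14+\frac4\tau$ for every $s$.*

Thus $\alpha(s)$ reproduces the divided difference $\kappa(s,t)$ for every $t$, although it does not depend on $t$.

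### B. Construction of the optimal estimator

Let $G_1,\dots,G_n:\mathbb R\to\mathbb R$ be $1$-Lipschitz. The target is $\sum_iG_i(s_i)$.

**Estimator Construction 1.** Put $h=\varepsilon/(2n)$ and $f_i(s)=\mathbb E\,G_i(s+hZ)$, where $Z$ is standard normal. Run the algorithm of Theorem 1 with $\sigma=\varepsilon/6$ and $\eta=1/10$, and return its output.

**Theorem 2.** *For $0<\varepsilon\le1$, Construction 1 makes $O(\sqrt n/\varepsilon)$ queries and estimates $\sum_iG_i(s_i)$ within $\varepsilon$ with probability at least $2/3$. In particular, $\mathsf T_{\rm tv}(n,\varepsilon)\lesssim\sqrt n/\varepsilon$.*

### C. Lower bound

It is enough to work with purified oracles. The next lemma is the compressed-oracle simulation of Zhandry [20], in its form for product distributions [21].

**Lemma 3.** *Suppose that either problem can be solved with accuracy $\varepsilon$ and probability $2/3$ by $T$ string queries, for every string length. Then it can be solved with accuracy $2\varepsilon$ and probability $0.6$ by $2T$ purified queries.*

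Take $\mathcal G=\mathbb C^2$, and let the initial state be $e=|1\rangle|0\rangle$. Identify $a\in\mathbb R^n$ with $\sum_ia_i|i\rangle|1\rangle$, which is orthogonal to $e$. Define
$$U_a=\exp\Big(\frac\pi2\big(ae^{\mathsf T}-ea^{\mathsf T}\big)\Big).$$
For *every* real $a$, this unitary is a purified oracle for some distribution $P_a$. If $\|a\|$ is close to $1$, then $P_a$ is close to $a^2=(a_i^2)_i$.

The priors are a smooth version of the classical example of distinct laws whose characteristic functions agree on an interval [22, Ch. XV]. Let $w$ be the probability density proportional to $(\sin(x/4)/(x/4))^4$, and set
$$w_\beta(x)=w(x)(1-\beta\cos2x),\qquad\beta\in\{-1,1\}.$$
By Lemma 6 below, these are centered probability densities with different first absolute moments.

**Lemma 4.** *Let $a:\mathbb R^M\to\mathbb R^n$ be affine, with linear part of norm at most $\ell$. For $\beta\in\{\pm1\}^M$, let $X$ have density $\prod_lw_{\beta_l}(x_l)$. If a $T$-query algorithm is run with $U_{a(X)}$, then the probability of any output event is a polynomial in $\beta$ of degree at most $(\pi T\ell)^2$.*

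In particular, the output law does not depend on $\beta$ when $\pi T\ell<1$.

**Theorem 3.** *For $n\ge2$ and $\varepsilon\le\varepsilon_0$, estimating the total variation distance to the uniform distribution requires $\Omega(\sqrt n/\varepsilon)$ queries in either model. Hence $\mathsf T_{\rm tv}(n,\varepsilon)\asymp\sqrt n/\varepsilon$.*

## III. Estimation of the Sorted Distribution

### A. Construction of the optimal estimator

Let $N_P(t)=\#\{i:p_i>t\}$. Then
$$\|P^\downarrow-Q^\downarrow\|_1=\int_0^\infty|N_P(t)-N_Q(t)|\,dt,\tag{3}$$
because both sides equal the area between the two sorted histograms. We estimate $N_P$ by smoothed counts for small $t$, and from the individual probabilities for large $t$.

Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Let $B\ge1$ bound its first three derivatives in absolute value.

**Estimator Construction 2.** Put $J=\lceil180/\varepsilon\rceil$ and $\delta=1/J$. If $n\le J$, put $t_*=0$ and $\sigma_*=\delta/n$, and skip Step 1. Otherwise put
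$$K=\lfloor\log_2(n\delta)\rfloor,\qquad t_*=\frac{2^{K+1}-1}{n},\qquad\sigma_*=\frac{\delta^{3/2}}{\sqrt n}.$$

1. For $k=0,\dots,K$, divide $[(2^k-1)/n,(2^{k+1}-1)/n)$ into $J$ cells of length $h_k=2^k\delta/n$. For a cell $I=[t,t+h_k)$, let $f_I(s)=h_k\chi((s-t)/h_k)$. Apply Theorem 1 to the vector $(f_I)_I/B$, with $\eta_k=1/(20(k+1)^2)$, and rescale to obtain
$$Y_I=\sum_if_I(p_i)+\sigma_kZ_I,\qquad\sigma_k=\frac{\delta^2}{(k+1)^2}.$$
Set $\hat N=Y_I/h_k$ on $I$.
2. Apply Theorem 1 with $f_i(s)$ equal to $s$ times the $i$th basis vector, $h=1$ and $\eta=1/20$, to obtain $\tilde p_i=p_i+\sigma_*Z_i$. Set $\hat N(t)=\#\{i:\tilde p_i>t\}$ for $t\ge t_*$.
3. Return a distribution $\hat P$ that minimizes $\int_0^\infty|N_{\hat P}-\hat N|$.

Here the $Z$'s are standard normal, up to the total variation errors allowed by Theorem 1.

**Theorem 4.** *For $0<\varepsilon\le1$, Construction 2 makes $O(\min\{\sqrt n/\varepsilon^{3/2},n/\varepsilon\})$ queries. With probability at least $2/3$, it satisfies $\|\hat P^\downarrow-P^\downarrow\|_1\le\varepsilon$.*

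### B. Lower bound

For the lower bound we split the symbols into about $\min\{1/\varepsilon,n\}$ groups at separated probability levels, and hide one sign in each group. The sorted distribution reveals most of the signs. Lemma 4 limits how many signs an algorithm can learn.

**Theorem 5.** *For $n\ge2$ and $\varepsilon\le\varepsilon_0$, in either model,*
$$\mathsf T_{\rm sort}(n,\varepsilon)\asymp\min\{\sqrt n/\varepsilon^{3/2},\ n/\varepsilon\}.$$

## IV. Comparison with Other Approaches

### A. Lifting classical lower bounds

Sample-to-query lifting, the method of [8], bounds the query complexity from below by the square root of the sample complexity. When $1/\varepsilon$ is at most polynomial in $n$, that square root has order $\sqrt n/(\varepsilon\sqrt{\ln n})$ by [5]. Lifting therefore cannot prove Theorem 3. The logarithmic saving of the best classical estimators has no quantum counterpart.

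### B. Plug-in estimators

By Kantorovich–Rubinstein duality,
$$\|\hat P^\downarrow-P^\downarrow\|_1=\sup_{G\ 1\text{-Lipschitz}}\Big|\sum_iG(\hat p_i)-\sum_iG(p_i)\Big|.$$
Classically, when $\varepsilon$ is not too small, one estimate $\hat P$ serves all these functionals at the price of the hardest single one [14]. Theorems 2 and 5 show that this fails for quantum queries. Serving all of them simultaneously costs more by a factor of order $\min\{\varepsilon^{-1/2},\sqrt n\}$.

## Appendix A. Auxiliary Lemmas

**Lemma 5.** *Let $F$ be $1$-smooth, fix $s$, and let $k(t)=\int_0^1F'(s+r(t-s))\,dr$ be its divided difference. Then $\|k\|\le1$ and $\int_{\mathbb R}(\|k'\|^2+\|k''\|^2)\le8$.*

**Lemma 6.** *The functions $w_{\pm1}$ are symmetric probability densities whose second moments are at most a universal constant $v$. If $\mu_\beta=\int|x|\,w_\beta(x)\,dx$, then $\gamma:=\mu_1-\mu_{-1}>0$.*

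**Lemma 7.** *For real $a,b$,*
$$\|P_a-a^2\|_1\le5\,\big|\|a\|^2-1\big|,\qquad\|U_a-U_b\|\le\tfrac\pi2\|a-b\|.$$
*The formula for $U_a$ defines an entire function of $a\in\mathbb C^n$, with $\|U_a\|\le\exp(\frac\pi2\|\operatorname{Im}a\|)$.*

The last lemma is a variant of the counting bound of [23].

**Lemma 8.** *Let $b$ be uniform on $\{\pm1\}^k$, and let $\hat b\in\{\pm1\}^k$ be a random guess. Suppose that for each $c$, $\Pr(\hat b=c\mid b)$ is a polynomial in $b$ of degree at most $k/100$. Then the probability that $\hat b$ and $b$ differ in at most $k/100$ places is less than $0.57$.*

## Appendix B. Proofs of Main Theorems

### A. Proof of Theorem 1

First consider a finite family of oracles $U_x$, with values $s_{x,i}$ and $\Phi_x$. Put $\lambda=h/\sigma$ and $t_{x,i}=s_{x,i}/h$. The functions $F_i(t)=f_i(ht)/h$ are $1$-smooth. Let $D_i,\kappa_i,\theta_i,\alpha_i$ be the objects that Lemma 2 associates with $F_i$.

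*Step 1: an identity for fixed $(\tau,z)$.* Let $\Theta_x=\bigotimes_i\theta_i(t_{x,i})$, which is a unit vector. Let $A_{x,i}$ be the same product with its $i$th factor replaced by $\alpha_i(t_{x,i})$. Define
$$V_x=\frac1h\sum_iH_i\psi_x\otimes A_{x,i}.$$

Fix $x,y$, and abbreviate
$$D=\sum_iD_i(t_{x,i},t_{y,i}),\qquad\kappa_i=\kappa_i(t_{x,i},t_{y,i}),\qquad c_i=\langle\psi_x,H_i\psi_y\rangle.$$
Since $D_i(t,s)=\overline{D_i(s,t)}$, we have $\kappa_i(t,s)=-\overline{\kappa_i(s,t)}$. Hence (2) gives
$$\langle A_{x,i},\Theta_y\rangle=\kappa_ie^{-\tau D},\qquad\langle\Theta_x,A_{y,i}\rangle=-\kappa_ie^{-\tau D}.$$
The cross terms $c_i$ therefore cancel:
$$\begin{aligned}
&\langle V_x,(\psi_x-\psi_y)\otimes\Theta_y\rangle+\langle(\psi_y-\psi_x)\otimes\Theta_x,V_y\rangle\\
&\qquad=\frac1h\sum_i\big[(s_{x,i}-c_i)-(s_{y,i}-c_i)\big]\kappa_ie^{-\tau D}=De^{-\tau D}.
\end{aligned}\tag{4}$$

*Step 2: integration.* The vectors $H_i\psi_x$ are orthogonal, and $\sum_i\|H_i\psi_x\|^2\le1$. For $z\sim\mathcal N(0,I_d/4)$, Lemma 2 thus yields
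$$\mathbb E_z\|V_x\|^2\le m(\tau)^2,\qquad m(\tau):=\frac1h\Big(\frac12+\frac2{\sqrt\tau}\Big).$$

Let $\mathcal W$ be the space of square-integrable $\mathcal K^{\otimes n}$-valued functions of $(\tau,z)$, where $\tau\in(0,\lambda)$ carries Lebesgue measure and $z$ has the law above. Set
$$u_x=m(\tau)^{1/2}\,\Theta_x,\qquad v_x=m(\tau)^{-1/2}\,V_x.$$
Then
$$\|u_x\|^2+\|v_x\|^2\le2\int_0^\lambda m(\tau)\,d\tau=\frac1\sigma+\frac8{\sqrt{\sigma h}}.$$
By (4), the right side of (1) equals $\mathbb E_z\int_0^\lambda De^{-\tau D}d\tau=1-\mathbb E_ze^{-\lambda D}$.

*Step 3: the target state.* Since $\lambda\sum_iF_i(t_{x,i})=\Phi_x/\sigma$,
$$\mathbb E_ze^{-\lambda D}=\exp\Big(-\frac{\|\Phi_x-\Phi_y\|^2}{8\sigma^2}\Big)\exp\Big(-\frac\lambda2\sum_i\rho(t_{y,i}-t_{x,i})\Big).$$
Let $\varphi_x$ be the density of $\mathcal N(\Phi_x,\sigma^2I_d)$. The first factor is $\int\sqrt{\varphi_x\varphi_y}$. The second is $\langle\Theta_x,\Theta_y\rangle$ evaluated at $(\tau,z)=(\lambda,0)$. Hence (1) holds for
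$$\zeta_x=\sqrt{\varphi_x}\otimes\Theta_x\big|_{(\tau,z)=(\lambda,0)}\in L^2(\mathbb R^d)\otimes\mathcal K^{\otimes n}.$$

Lemma 1 prepares this state with error $\eta/2$, using the stated number of queries. Measuring position in the first factor of $\zeta_x$ gives exactly the law $\varphi_x$. This measurement restricts to a POVM on the finite-dimensional span of the $\zeta_x$. So the output law is within $\eta/2$ of $\varphi_x$.

*Step 4: all oracles.* The query bound does not depend on the finite family, and the unitary group of $\mathcal X$ is compact. Take the family to be a sufficiently fine net. Then moving $U$ to a nearest net point changes the final state by at most $\eta/4$ in norm, and changes $\mathcal N(\Phi,\sigma^2I_d)$ by at most $\eta/4$ in total variation. The algorithm for the net therefore works for every $U$. ∎

### B. Proof of Theorem 2

Differentiating the Gaussian kernel gives
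$$|f_i'|\le1,\qquad|f_i''|\le\frac{\mathbb E|Z|}h\le\frac1h,\qquad|f_i'''|\le\frac{\mathbb E|Z^2-1|}{h^2}\le\frac1{h^2},$$
where we used $\mathbb E|Z^2-1|=4/\sqrt{2\pi e}<1$. Thus $f_i$ is $h$-smooth.

Also $|f_i-G_i|\le h$, so the total approximation error is at most $nh=\varepsilon/2$. The Gaussian noise exceeds $3\sigma=\varepsilon/2$ in absolute value with probability at most $1/9$. The failure probability is therefore at most $1/9+1/10<1/3$. Finally,
$$\frac1\sigma+\frac1{\sqrt{\sigma h}}=\frac{6+\sqrt{12n}}{\varepsilon}.\qquad∎$$

### C. Proof of Theorem 3

By Lemma 3, it suffices to consider a $T$-query purified algorithm with accuracy $2\varepsilon$ and success probability $0.6$. Let $Q$ be uniform.

Put $\delta=8\varepsilon/\gamma$. For $\beta\in\{\pm1\}$, draw $X_1,\dots,X_n$ independently from $w_\beta$, and set
$$a_i=\frac{1+\delta X_i}{\sqrt n}.$$
Then $\mathbb E\big|\|a\|^2-1\big|\le2\delta\sqrt{v/n}+\delta^2v$, and
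$$\tfrac12\|a^2-Q\|_1=\frac1n\sum_i\Big|\delta X_i+\tfrac12\delta^2X_i^2\Big|.$$
The variance of $n^{-1}\sum_i|X_i|$ is at most $v/n$. With Lemma 7, these facts give
$$\mathbb E\,\big|\mathsf{TV}(P_a,Q)-\delta\mu_\beta\big|\lesssim\delta\,(\delta+n^{-1/2}).$$

Suppose that $n$ is at least a large constant $n_0$ and that $\varepsilon_0$ is small. By Markov's inequality, $\mathsf{TV}(P_a,Q)$ is within $\varepsilon$ of $\delta\mu_\beta$ with probability at least $0.99$. The output is then within $3\varepsilon$ of $\delta\mu_\beta$ with probability at least $0.59$.

The two centers $\delta\mu_{\pm1}$ are $8\varepsilon$ apart, so the output law must depend on $\beta$. Lemma 4 with $\ell=\delta/\sqrt n$ gives
$$T\ge\frac{\sqrt n}{\pi\delta}\gtrsim\frac{\sqrt n}{\varepsilon}.$$

For $2\le n<n_0$, compare $Q$ with the distribution obtained from it by moving mass $5\varepsilon$ between two symbols. Their vectors of square roots are $O(\varepsilon)$ apart. By Lemma 7, the two final states are $O(T\varepsilon)$ apart. The algorithm distinguishes them with constant advantage, so $T\gtrsim1/\varepsilon$. ∎

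### D. Proof of Theorem 4

*Cost.* At a fixed level $k$, the derivatives of the functions $f_I$ have supports with disjoint interiors. Hence $(f_I)_I/B$ is $h_k$-smooth. Since $2^k\le n\delta$, we have $\delta^{-2}\le2^{-k/2}\sqrt n\,\delta^{-3/2}$. Level $k$ therefore costs
$$O\big((k+1)^6\,2^{-k/2}\sqrt n\,\delta^{-3/2}\big)$$
queries, and these costs sum to $O(\sqrt n\,\delta^{-3/2})$. Step 2 costs $O(1/\sigma_*)$. In both cases of the construction, the total is $O(\min\{\sqrt n\,\delta^{-3/2},n/\delta\})$.

*Accuracy.* The total variation errors sum to less than $0.14$. At that cost in probability, we may assume that the noise is exactly Gaussian.

If $n\le J$, then $\mathbb E\int|\hat N-N_P|\le n\sigma_*=\delta$. Now let $n>J$.

Consider a cell $I=[t,t+h_k)$. Both $N_P$ on $I$ and the number $\sum_if_I(p_i)/h_k$ lie between $N_P(t+h_k)$ and $N_P(t)$. The integrated bias on $I$ is thus at most
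$$h_k\,\#\{i:t<p_i\le t+h_k\}.$$
Each such $i$ satisfies $h_k\le\delta(p_i+1/n)$, so the total bias is at most $2\delta$. The expected integrated noise is at most $\sum_kJ\sigma_k\le2\delta$.

On $[t_*,\infty)$ the error is at most
$$\sum_i\big|(\tilde p_i-t_*)_+-(p_i-t_*)_+\big|,$$
and $t_*>\delta/2$. At most $4/\delta$ indices have $p_i\ge\delta/4$. In expectation they contribute at most $4\sigma_*/\delta\le4\delta$. Every other index contributes at most $\mathbb E(\sigma_*Z-\delta/4)_+\le\sigma_*^2/\delta$, for a total of at most $\delta^2$.

In both cases, $\mathbb E\int|\hat N-N_P|\le9\delta$. With probability at least $0.9$ the integral is at most $90\delta$. On that event, (3) and the choice of $\hat P$ give
$$\|\hat P^\downarrow-P^\downarrow\|_1\le180\delta\le\varepsilon.$$
The success probability is at least $0.9-0.14>2/3$. ∎

### E. Proof of Theorem 5

Theorem 4 gives the upper bound. For the lower bound, Lemma 3 lets us consider a $T$-query purified algorithm with accuracy $2\varepsilon$ and success probability $0.6$. Let $A$ and $m_0$ be large constants, fixed below.

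If $n<m_0$, the two-point argument in the proof of Theorem 3 gives $T\gtrsim1/\varepsilon$, which suffices. So assume $n\ge m_0$.

*The prior.* Put
$$\delta=\frac{6400\,\varepsilon}{\gamma},\qquad k=\min\Big\{\Big\lfloor\frac1{2A\delta}\Big\rfloor,\Big\lfloor\frac n{m_0}\Big\rfloor\Big\},\qquad m=\Big\lfloor\frac nk\Big\rfloor,\qquad M=km.$$
For small $\varepsilon_0$, we have $k\ge1$, $m\ge m_0$ and $n/2\le M\le n$. Let $c_j=1+(j-1)/k$ for $j\le k$, and let $\Lambda=m\sum_jc_j^2$. Then $M\le\Lambda\le4M$.

Draw $b$ uniformly from $\{\pm1\}^k$. Given $b$, draw independent $X_{j,l}\sim w_{b_j}$ for $j\le k$ and $l\le m$. Set
$$a_{j,l}=\frac{c_j+\delta X_{j,l}}{\sqrt\Lambda},$$
and let the remaining $n-M$ coordinates of $a$ be zero. Expanding the squares gives
$$\mathbb E\big|\|a\|^2-1\big|\le2\delta\sqrt{v/M}+\delta^2v.\tag{5}$$

*Statistics that reveal the signs.* For a nonnegative vector $q$, define the permutation-invariant quantities
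$$S_j(q)=\frac1{m\delta}\sum_iG_j\big(\sqrt{\Lambda q_i}\big),\qquad G_j(y)=(A\delta-|y-c_j|)_+.$$
Since $2A\delta\le1/k$, the supports of the $G_j$ have disjoint interiors and lie in $[1/2,\infty)$. Hence, for $y,y'\ge0$,
$$\sum_j|G_j(y)-G_j(y')|\le\big|\max(y,\tfrac12)-\max(y',\tfrac12)\big|\le|y^2-y'^2|.$$
It follows that
$$\frac1k\sum_j|S_j(q)-S_j(q')|\le\frac4\delta\,\|q-q'\|_1.\tag{6}$$

Let $\nu_\beta=\int(A-|x|)_+w_\beta(x)\,dx$. As $A\to\infty$, we have $\nu_{-1}-\nu_1\to\gamma$. We take $A$ large enough that $\nu_{-1}-\nu_1\ge\gamma/2$.

Now evaluate the statistics at $q=a^2$. A coordinate with $|X_{j,l}|<A$ adds $(A-|X_{j,l}|)/m$ to $S_j$ and nothing to the other statistics. A coordinate with $|X_{j,l}|\ge A$ adds at most $A/m$ in total, and this event has probability at most $v/A^2$. Also, $(A-|X_{j,l}|)_+$ has variance at most $v$ given $b$. Therefore
$$\mathbb E\,\frac1k\sum_j|S_j(a^2)-\nu_{b_j}|\le\frac vA+\sqrt{\frac vm}.$$
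Combining this with (5), (6) and Lemma 7, we obtain
$$\mathbb E\,\Xi\lesssim\frac1A+\frac1{\sqrt m}+\delta,\qquad\Xi:=\frac1k\sum_j|S_j(P_a)-\nu_{b_j}|.$$
The implied constant does not depend on $A$ or $m_0$. Choose $A$ and $m_0$, and then $\varepsilon_0$, so that $\Pr(\Xi>\gamma/800)\le0.01$.

*Decoding.* Let $\hat b_j$ be the sign $\beta$ for which $\nu_\beta$ is nearest to $S_j(\hat P)$. With probability at least $0.59$, the algorithm succeeds and $\Xi\le\gamma/800$. On that event, (6) gives
$$\frac1k\sum_j|S_j(\hat P)-\nu_{b_j}|\le\frac{8\varepsilon}\delta+\frac\gamma{800}=\frac\gamma{400}.$$
Each wrong sign contributes at least $\gamma/4$ to the sum. So at most $k/100$ signs are wrong.

*Conclusion.* Apply Lemma 4 with $\beta_{j,l}=b_j$ and $\ell=\delta/\sqrt M$. Each probability $\Pr(\hat b=c\mid b)$ is a polynomial in $b$ of degree at most $\pi^2T^2\delta^2/M$. By Lemma 8, this number must exceed $k/100$. Hence
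$$T>\frac{\sqrt{kM}}{10\pi\delta}\gtrsim\min\Big\{\frac{\sqrt n}{\varepsilon^{3/2}},\ \frac n\varepsilon\Big\}.\qquad∎$$

## Appendix C. Proofs of Main Lemmas

### A. Proof of Lemma 1

We follow the catalyst argument of Belovs and Yolcu [19]. Only finitely many vectors occur, so we may assume that $\mathcal W$ is finite-dimensional. Write $U_x$ for $U_x\otimes I$, and put
$$b_x=|0\rangle\otimes u_x,\qquad c_x=U_x^\dagger v_x,\qquad R_x=U_x\oplus U_x^\dagger,$$
$$\omega_x=2^{-1/2}\big[(b_x+c_x)\oplus U_x(b_x-c_x)\big].$$
Then $\|\omega_x\|^2=\|u_x\|^2+\|v_x\|^2\le C$. Expanding the inner products gives
$$\begin{aligned}
\langle\omega_x,\omega_y\rangle-\langle R_x\omega_x,R_y\omega_y\rangle
={}&\langle c_x,b_y\rangle-\langle U_xc_x,U_yb_y\rangle\\
&+\langle b_x,c_y\rangle-\langle U_xb_x,U_yc_y\rangle,
\end{aligned}$$
and this is the right side of (1).

Let $\mathcal T$ be the span of the $\zeta_x$, and fix a unit vector $\xi\in\mathcal T$. Let $\mathcal L$ be the space on which $R_x$ acts. By (1), the families $\xi\oplus R_x\omega_x$ and $\zeta_x\oplus\omega_x$ have the same Gram matrix. So one unitary $V$ on $\mathcal T\oplus\mathcal L$ maps the first family to the second.

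Let $r=\lceil4C/\eta^2\rceil$, and work in $(\mathbb C^r\otimes\mathcal T)\oplus\mathcal L$. In step $j=1,\dots,r$, apply $R_x$ to $\mathcal L$, which takes two controlled queries. Then apply $V$ to $(|j\rangle\otimes\mathcal T)\oplus\mathcal L$. The resulting circuit maps
$$r^{-1/2}\Big(\sum_j|j\rangle\xi\ \oplus\ \omega_x\Big)\quad\text{to}\quad r^{-1/2}\Big(\sum_j|j\rangle\zeta_x\ \oplus\ \omega_x\Big).$$
Run it on the input-independent state $r^{-1/2}\sum_j|j\rangle\xi$. The result is within $2\|\omega_x\|/\sqrt r\le\eta$ of $r^{-1/2}\sum_j|j\rangle\zeta_x$. ∎

### B. Proof of Lemma 2

Let $\mathcal H$ be the real Sobolev space $H^1(\mathbb R)$, with inner product $\int(fg+f'g')$. Its reproducing kernel is $\frac12e^{-|r-r'|}$. Put
$$b(t)=\int_0^t\tfrac12e^{-|\,\cdot\,-r|}\,dr\in\mathcal H.$$
The reproducing property gives
$$\|b(t)-b(s)\|_{\mathcal H}^2=\rho(t-s),\qquad\langle g',b(t)-b(s)\rangle_{\mathcal H}=g(t)-g(s)\tag{7}$$
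whenever $g'\in\mathcal H$.

Let $W$ be an isonormal Gaussian process on $\mathcal H$, extended linearly to complex functions. Let $\mathcal K$ be the complex $L^2$ space of its probability space. For $f,g\in\mathcal H$, Gaussian integration by parts gives
$$\mathbb E\big[W(f)e^{\mathrm iW(g)}\big]=\mathrm i\,\langle f,g\rangle_{\mathcal H}\,\mathbb Ee^{\mathrm iW(g)}.\tag{8}$$

Define
$$\theta(s)=\exp\big(\mathrm i\sqrt\tau\,W(b(s))+\mathrm i\tau\langle z,F(s)\rangle\big).$$
The first identity in (2) follows from (7).

For fixed $s$, we have
$$\kappa(s,\cdot)=-\tfrac12k_\rho+\mathrm i\langle z,k_F\rangle,$$
where $k_\rho$ and $k_F$ are the divided differences at $s$ of $\rho(\cdot-s)$ and $F$. Since $k_\rho(s)=\rho'(0)=0$, Lemma 5 gives
$$\mathbb E_z|\kappa(s,s)|^2\le\tfrac14,\qquad\mathbb E_z\|\partial_t\kappa(s,\cdot)\|_{\mathcal H}^2\le\tfrac84+\tfrac84=4.\tag{9}$$

Now set
$$Y_s=\kappa(s,s)-\mathrm i\,\tau^{-1/2}\,W\big(\partial_t\kappa(s,\cdot)\big),\qquad\alpha(s)=\overline{Y_s}\,\theta(s).$$
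Apply (8) with $g=\sqrt\tau\,(b(t)-b(s))$ to the real and imaginary parts of $\partial_t\kappa(s,\cdot)$, and then use (7). This gives
$$\langle\alpha(s),\theta(t)\rangle=\mathbb E\big[Y_s\overline{\theta(s)}\theta(t)\big]=\big[\kappa(s,s)+\big(\kappa(s,t)-\kappa(s,s)\big)\big]e^{-\tau D(s,t)},$$
which is the second identity in (2).

Finally,
$$\|\alpha(s)\|^2=|\kappa(s,s)|^2+\tau^{-1}\|\partial_t\kappa(s,\cdot)\|_{\mathcal H}^2,$$
and (9) gives the norm bound. Continuity in $(\tau,z)$ is clear from the formulas. ∎

### C. Proof of Lemma 3

Keep $L$ copies of $\mathcal X$, each initially in the state $|0\rangle$. Answer a query $|j,y\rangle$ as follows. Swap copy $j$ into a work register, apply $U$, add its label to $y$ (or subtract it), apply $U^\dagger$, and swap back. This takes two queries.

The operation equals $(U^{\otimes L})^\dagger\,O\,U^{\otimes L}$, where $O$ adds or subtracts the label of copy $j$. The factors $U^{\otimes L}$ commute with the gates of the simulated algorithm, so they cancel between queries. The last factor does not affect the output.

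The output law is therefore the one obtained by starting the copies in $\psi^{\otimes L}$ and using $O$. Since $O$ is only controlled by the labels, we may measure them at the start. The simulated algorithm thus sees exactly a string of $L$ independent samples from $P$.

For large $L$, the frequency vector of this string is within $\varepsilon$ of $P$ in $\ell_1$ with probability at least $0.99$. Treat a second oracle in the same way. The resulting accuracy is $2\varepsilon$, and the success probability is at least $2/3-0.02>0.6$. ∎

### D. Proof of Lemma 4

Defer all measurements. For real $a$ we have $U_a^\dagger=U_{-a}$. By Lemma 7, the final state $\Psi(x)$ under the oracle $U_{a(x)}$ is therefore the restriction of an entire function on $\mathbb C^M$.

Let $0\le E\le I$ represent the output event, and put $R=\pi T\ell$. The function $\Gamma(x)=\langle\Psi(\bar x),E\Psi(x)\rangle$ is entire and equals the probability of the event for real $x$. Lemma 7 gives
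$$|\Gamma(x+\mathrm iy)|\le e^{R\|y\|}\qquad(x,y\in\mathbb R^M).$$

Expand the product $\prod_l(1-\beta_l\cos2x_l)$. In $\mathbb E\,\Gamma(X)$, the coefficient of $\prod_{l\in S}\beta_l$ is a linear combination of integrals
$$I_\xi=\int_{\mathbb R^M}\Gamma(x)\,e^{2\mathrm i\sum_l\xi_lx_l}\prod_lw(x_l)\,dx,$$
where $\xi_l=\pm1$ for $l\in S$ and $\xi_l=0$ otherwise.

The function $w$ is entire, with $|w(x+\mathrm iy)|\le Ce^{|y|}(1+|x|)^{-4}$ for a universal $C$. By Cauchy's theorem, applied one coordinate at a time, we may shift the contour to $\mathbb R^M+\mathrm it\xi$ for any $t>0$. This yields
$$|I_\xi|\le C^M\exp\big(tR\sqrt{|S|}+t|S|-2t|S|\big).$$
If $|S|>R^2$, letting $t\to\infty$ gives $I_\xi=0$. ∎

## Appendix D. Proofs of Auxiliary Lemmas

### A. Proof of Lemma 5

The integral formula gives $\|k\|\le1$ and $\|k'\|\le1/2$, and shows that $k'$ is $\frac13$-Lipschitz. Differentiating $(t-s)k(t)=F(t)-F(s)$ gives, almost everywhere,
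$$(t-s)k'=F'-k,\qquad(t-s)k''=F''-2k'.$$
So $\|k'(t)\|$ and $\|k''(t)\|$ are both at most $\min\{1/2,\,2/|t-s|\}$. The square of this bound has integral $4$. ∎

### B. Proof of Lemma 6

The characteristic function $\hat w$ of $w$ is a positive multiple of the fourfold convolution of $\mathbf 1_{[-1/4,1/4]}$. It is nonnegative and supported on $[-1,1]$. The Fourier transform of $w_\beta$ is
$$\hat w(t)-\tfrac\beta2\big(\hat w(t-2)+\hat w(t+2)\big),$$
which equals $1$ at $t=0$. Also, $w_\beta$ is even and $0\le w_\beta\le2w$. We may thus take $v=2\int x^2w(x)\,dx<\infty$.

From the identity $|x|=\pi^{-1}\int_{\mathbb R}(1-\cos tx)\,t^{-2}\,dt$, we obtain
$$\gamma=\frac1\pi\int_{\mathbb R}\frac{\hat w(t-2)+\hat w(t+2)}{t^2}\,dt>0.\qquad∎$$

### C. Proof of Lemma 7

The first bound is immediate for $a=0$. For real $a\ne0$, put $\phi=\pi\|a\|/2$. Then $U_ae=(\cos\phi)\,e+(\sin\phi)\,a/\|a\|$, and so
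$$\|P_a-a^2\|_1\le2\cos^2\phi+\big|\|a\|^2-1\big|.$$
The first bound follows from $2\cos^2\phi\le\pi\big|\|a\|-1\big|\le\pi\big|\|a\|^2-1\big|$.

For real $a$, the matrix $ae^{\mathsf T}-ea^{\mathsf T}$ is skew-Hermitian and has norm $\|a\|$. Duhamel's formula gives the second bound.

For complex $a$, split the generator into the parts coming from $\operatorname{Re}a$ and $\operatorname{Im}a$. The first part generates unitaries, so the Lie product formula gives the last bound. ∎

### D. Proof of Lemma 8

Let $V=\sum_{j\le k/100}\binom kj$. The binary entropy bound gives $V\le2^{0.081k}$.

Put $\pi_c(b)=\Pr(\hat b=c\mid b)$. Since $\pi_c\ge0$, each of its Fourier coefficients is at most $\mathbb E_b\pi_c$ in absolute value. At most $V$ of them are nonzero, so $\max_b\pi_c\le V\,\mathbb E_b\pi_c$.

A Hamming ball of radius $k/100$ has $V$ points. The probability in question is therefore at most
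$$\sum_c2^{-k}\,V\cdot V\,\mathbb E_b\pi_c=2^{-k}V^2\le2^{-0.838k}<0.57.\qquad∎$$

## References

[1] S. Bravyi, A. W. Harrow, and A. Hassidim, "Quantum algorithms for testing properties of distributions," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[2] A. Gilyén and T. Li, "Distributional property testing in a quantum world," *ITCS*, 2020.

[3] A. Belovs, "Quantum algorithms for classical probability distributions," *ESA*, 2019.

[4] G. Valiant and P. Valiant, "The power of linear estimators," *FOCS*, 2011.

[5] J. Jiao, Y. Han, and T. Weissman, "Minimax estimation of the $L_1$ distance," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[6] A. Montanaro, "Quantum speedup of Monte Carlo methods," *Proc. R. Soc. A*, vol. 471, 2015.

[7] M. Bun, R. Kothari, and J. Thaler, "The polynomial method strikes back: Tight quantum query bounds via dual polynomials," *Theory of Computing*, vol. 16, 2020.

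[8] K. Chen, Q. Wang, and Z. Zhang, "A list of complexity bounds for property testing by quantum sample-to-query lifting," arXiv:2512.01971.

[9] J. Luo, Q. Wang, and L. Li, "Succinct quantum testers for closeness and $k$-wise uniformity of probability distributions," *IEEE Trans. Inf. Theory*, vol. 70, 2024.

[10] K. Chen, M. Gao, T. Li, Q. Wang, and X. Wang, "Quantum multi-level estimation of functionals of discrete distributions," arXiv:2605.03685.

[11] D. Patel, "Optimal quantum algorithms for estimating trace distance and related distinguishability measures," arXiv:2612.00833.

[12] C. Kayal, F. Magniez, S. Sen, and D. Szabó, "Quantum query lower bounds from classical moment matching," arXiv:2611.05117.

[13] G. Valiant and P. Valiant, "Estimating the unseen: Improved estimators for entropy and other properties," *J. ACM*, vol. 64, 2017.

[14] Y. Han, J. Jiao, and T. Weissman, "Local moment matching: A unified methodology for symmetric functional estimation and distribution estimation under Wasserstein distance," *COLT*, 2018.

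[15] J. van Apeldoorn, "Quantum probability oracles & multidimensional amplitude estimation," *TQC*, 2021.

[16] S. P. Jordan, "Fast quantum algorithm for numerical gradient estimation," *Phys. Rev. Lett.*, vol. 95, 2005.

[17] Y. Wu and P. Yang, "Minimax rates of entropy estimation on large alphabets via best polynomial approximation," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[18] R. Beals, H. Buhrman, R. Cleve, M. Mosca, and R. de Wolf, "Quantum lower bounds by polynomials," *J. ACM*, vol. 48, 2001.

[19] A. Belovs and D. Yolcu, "One-way ticket to Las Vegas and the quantum adversary," arXiv:2301.02003.

[20] M. Zhandry, "How to record quantum queries, and applications to quantum indifferentiability," *CRYPTO*, 2019.

[21] Y. Hamoudi and F. Magniez, "Quantum time–space tradeoff for finding multiple collision pairs," *TQC*, 2021.

[22] W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. II, 2nd ed., Wiley, 1971.

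[23] E. Farhi, J. Goldstone, S. Gutmann, and M. Sipser, "Bound on the number of functions that can be distinguished with $k$ quantum queries," *Phys. Rev. A*, vol. 60, 1999.
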